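\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\card}{\mathrm{Card}}
\newcommand{\stc}{\mathrm{sc}}
\newcommand{\rsc}{\mathrm{rsc}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\iv}[2]{[\![#1,#2]\!]}
\newcommand{\wrd}[2]{\langle #1\rangle_{#2}}

\title{Minimal automata for multiplying and translating permutation sets}
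\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\T$ be the Thue-Morse set. Charlier, Cisternino and Massuir proved that the minimal automaton of $m\T+r$ in base $2^p$ has $2k+\lceil z/p\rceil$ states, where $m=k2^z$, $k$ is odd and $0\le r<m$. We replace $\T$ by any set $X$ whose minimal automaton is a permutation automaton, and $2^p$ by any base. We describe the minimal automaton of $mX+r$. Its number of states is given by an exact formula when the base is a prime power, and it can be computed in time polynomial in $\log m$ in every base. As an application, we settle the conjecture of these authors on sets defined by counting a digit: it is false as stated, we find exactly when the conjectured value is correct, and we prove a corrected version. We also obtain an exact formula when the least significant digit is read first, as well as estimates for arbitrary recognizable sets.
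\end{abstract}

\section{Introduction}

A set $X\subseteq\N$ is called \emph{$b$-recognizable} when some finite automaton accepts exactly the base-$b$ expansions of its elements. By Cobham's theorem \cite{Cobham}, this property depends strongly on $b$, since only ultimately periodic sets are recognizable in two multiplicatively independent bases. For a fixed base, however, the family is robust. It has a description in first-order logic \cite{BHMV}, from which one sees that it is closed under the operations $X\mapsto mX+r$.

Closure says nothing about cost. The cost is measured by the \emph{state complexity}, that is, the number of states of the minimal automaton. It governs the feasibility of automatic proofs \cite{MRS}, and a precise knowledge of minimal automata underlies efficient decision procedures such as the periodicity test of \cite{BMMR}.

Few exact values are known. Alexeev \cite{Alexeev} proved that the state complexity of $m\N$ in base $b$ is
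\[
\min_{n\ge0}\Big(\frac{m}{\gcd(m,b^n)}+\sum_{\ell=0}^{n-1}\frac{b^\ell}{\gcd(m,b^\ell)}\Big).
\]
Other numeration systems, including the reverse reading direction, were studied for the same set in \cite{Sutner,CRRW}. Charlier, Cisternino and Massuir then considered the Thue-Morse set $\T$, which consists of the integers having an even number of digits $1$ in base $2$. After treating the case $r=0$ in \cite{CCM0}, they showed in \cite{CCM} that for $m=k2^z$ with $k$ odd and $0\le r<m$, the state complexity of $m\T+r$ in base $2^p$ is $2k+\lceil z/p\rceil$. The more recent papers \cite{ZB,MRS} concern a different operation, namely the extraction of a linear subsequence from an automatic sequence.

Two problems close the paper \cite{CCM}; we follow the wording of its arXiv version. The first one is about the sets
\[
X_{b,c,M,R}=\{n\in\N\colon |\rep_b(n)|_c\equiv R \pmod M\},
\]
where $c$ is any digit and $M\ge2$. It is conjectured that if $b=q^p$ with $q$ prime and $m=kq^z$ with $\gcd(k,q)=1$, then $mX_{b,c,M,R}+r$ has state complexity $Mk+\lceil z/p\rceil$. The second one is to study the same questions when the least significant digit is read first. We are not aware of a previous solution to either problem.

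The aim of this work is to determine the minimal automaton of $mX+r$ in any base, for every set $X$ such that the digits permute the states of the minimal automaton of $X$. The theorem of \cite{CCM} becomes a special case, and both problems are answered. Three earlier ideas are used. The automaton that we minimize is the one built in \cite{CCM}. Sorting its states by the length of a shortest accepted word is Alexeev's method, which is also behind the classes of \cite{CCM}. Describing a state by a block of consecutive states of the original automaton is in the spirit of \cite{MRS}.

The paper is organized as follows. Section~\ref{sec:basics} fixes the notation, and Section~\ref{sec:method} contains the main statements and the plan of their proofs. An automaton for $mX+r$ is constructed in Section~\ref{sec:construction}, studied in Section~\ref{sec:properties} and minimized in Section~\ref{sec:min}. The conjecture is settled in Section~\ref{sec:conj}. In Section~\ref{sec:procedure}, we count the states in an arbitrary base. In Section~\ref{sec:general}, we turn to arbitrary recognizable sets and show in particular that the permutation hypothesis is necessary. Section~\ref{sec:lsd} deals with the reverse reading direction, and Section~\ref{sec:conclusion} lists what remains open.

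\section{Basics}
\label{sec:basics}

All automata are finite, deterministic and complete. We write $x\cdot w$ for the state reached from $x$ by reading the word $w$, and $L_x$ for the language accepted from $x$. A state $x$ is \emph{coaccessible} if $L_x\neq\emptyset$. Two states $x,y$ are \emph{indistinguishable} if $L_x=L_y$, and an automaton is \emph{reduced} if this only happens for $x=y$. If all states of an automaton are accessible, then the minimal automaton of its language is obtained by merging indistinguishable states.

We write $\iv uv=\{u,u+1,\ldots,v\}$. Let $b\ge2$ and $A_b=\iv0{b-1}$. The expansion of $n$ in base $b$, without leading zeroes, is $\rep_b(n)$, and the value of a word $w\in A_b^*$ is $\val_b(w)$. The number of occurrences of a digit $c$ in $w$ is $|w|_c$. For $0\le d<b^\ell$, we let $\wrd d\ell$ be the word of length $\ell$ and value $d$. Except in Section~\ref{sec:lsd}, the most significant digit is read first.

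The \emph{minimal automaton of $X\subseteq\N$ in base $b$} is that of the language $\val_b^{-1}(X)$, and $\stc_b(X)$ is its number of states. Leading zeroes are allowed, so the digit $0$ fixes the initial state.

\begin{definition}
A nonempty $b$-recognizable set is a \emph{permutation set in base $b$} if each digit permutes the states of its minimal automaton.
\end{definition}

This automaton is then strongly connected, so all its states are coaccessible. Examples are $\N$, $\T$, the sets $X_{b,c,M,R}$ with $c\ne0$, and the sets defined by a congruence on the sum of digits. Every nonempty Boolean combination of permutation sets in base $b$ is again one.

\section{Method}
\label{sec:method}

Throughout the paper, $X$ is a $b$-recognizable set and $\A$ is its minimal automaton. It has set of states $Q$, initial state $x_0$ and set of final states $F$. We put $M=\card(Q)$ and $f=\card(F)$. We fix $m\ge1$ and $r\in\iv0{m-1}$, and we write
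\[
m=khb^t,
\]
where $k$ is the largest divisor of $m$ coprime to $b$, and $b^t$ is the largest power of $b$ dividing $m$. If $b$ is a prime power, then $h$ divides $b$ for every $m$.

Suppose that $h$ divides $b$ and let $a=b/h$. For $j\in\iv0{k-1}$, we define
\[
I_j=\iv{\lfloor aj/k\rfloor}{\lceil a(j+1)/k\rceil-1}\subseteq\iv0{a-1}.
\]
This is the set of integers $\alpha$ such that $[k\alpha,k\alpha+k)$ meets $[aj,aj+a)$. Since $\gcd(a,k)=1$, for $0<\alpha<a$ we have
\begin{equation}
\label{eq:I}
\{\alpha-1,\alpha\}\subseteq I_j\iff aj<k\alpha<a(j+1)\iff j=\lfloor k\alpha/a\rfloor .
\end{equation}
So $I_j$ is a singleton unless $j$ belongs to $J=\{\lfloor k\alpha/a\rfloor\colon 0<\alpha<a\}$. For $\beta\in\iv0{h-1}$ and $x\in Q$, consider the following word over $Q$, in which $a\beta+\alpha$ is a single digit:
\[
w_j(\beta,x)=\big(x\cdot(a\beta+\alpha)\big)_{\alpha\in I_j}.
\]
Let $P_j$ be the number of distinct words obtained as $\beta$ and $x$ vary. Finally, write $\lfloor r/b^t\rfloor=k\beta_r+j_r$ with $0\le j_r<k$. Let $f'$ be the number of states $x\in F$ such that $w_{j_r}(\beta_r,x)=w_{j_r}(\beta,y)$ for some $\beta\ne\beta_r$ and some $y\in Q$.

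\begin{theorem}
\label{thm:main}
Let $X$ be a permutation set in base $b$. If $h$ divides $b$, and in particular for all $m$ and $r$ if $b$ is a prime power, then
\[
\stc_b(mX+r)=Mk+ft+f'+\sum_{j\in J}(P_j-M).
\]
\end{theorem}

The sum has fewer than $b$ terms. Both the sum and $f'$ are read off the transition table of $\A$, and they are bounded independently of $m$. In the situation of \cite{CCM}, they simplify as follows.

\begin{corollary}
\label{cor:root}
Let $X$ be a permutation set in a base $q\ge2$, and let $b=q^p$ with $p\ge1$. Then $X$ is a permutation set in base $b$. If $m=kq^z$ with $\gcd(k,q)=1$, then
\[
\stc_b(mX+r)=Mk+f\Big\lceil\frac zp\Big\rceil,
\]
where $M$ and $f$ refer to the minimal automaton of $X$ in base $b$.
\end{corollary}

For $X=\T$ and $q=2$, we have $M=2$ and $f=1$, which gives the theorem of \cite{CCM}. When $h$ does not divide $b$, we still describe the minimal automaton (Theorem~\ref{thm:minimal}), and we can count its states without building it.

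\begin{theorem}
\label{thm:poly}
Fix any base $b$ and any permutation set $X$ in base $b$. Then $\stc_b(mX+r)$ can be computed from $m$ and $r$ in time polynomial in $\log m$.
\end{theorem}

The proofs go as follows. We start from an automaton $\PP$ with $mM$ states. To each state we attach \emph{profiles}, which record where the words of a given length lead, and a \emph{depth}. We show that two states are indistinguishable exactly when they have the same depth and the same profile at that depth. It then remains to find out which pairs of a depth and a profile occur.

We will use the notation
\[
g_\ell=\gcd(m,b^\ell),\qquad m_\ell=m/g_\ell,\qquad H=\lfloor\log_b m\rfloor .
\]
Since $m_{\ell+1}=m_\ell/\gcd(m_\ell,b)$, the sequence $(m_\ell)$ decreases strictly until it reaches $k$, and is constant afterwards. We let $N$ be the least index such that $m_N=k$.

\section{Construction of the intermediate automaton}
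\label{sec:construction}

In this section, $X$ need not be a permutation set.

\subsection{The automaton $\PP$}

The set of states of $\PP$ is $\iv0{m-1}\times Q$. The initial state is $(0,x_0)$ and the final states are the pairs $(r,x)$ with $x\in F$. For $e\in A_b$, we set
\[
(i,x)\cdot e=(j,x\cdot d),\qquad\text{where } bi+e=md+j \text{ and } 0\le j<m.
\]
In other words, $\PP$ divides its input by $m$ and feeds the quotient to $\A$. For $X=\T$, it is the projected product automaton of \cite{CCM}.

\begin{lemma}
\label{lem:trans}
Let $v$ be a word of length $\ell$ and write $b^\ell i+\val_b(v)=md+j$ with $0\le j<m$. Then $d<b^\ell$ and $(i,x)\cdot v=(j,x\cdot\wrd d\ell)$. Moreover, $\PP$ is accessible and accepts $\val_b^{-1}(mX+r)$.
\end{lemma}

\begin{proof}
We have $d<b^\ell$ because $b^\ell i+\val_b(v)<b^\ell m$. If $bj+e=md'+j'$, then $b^{\ell+1}i+\val_b(ve)=m(bd+d')+j'$, so the formula follows by induction on $\ell$. In particular, a word of value $mn+j$ leads from $(0,x_0)$ to $(j,x_0\cdot\rep_b(n))$. This proves the last two claims.
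\end{proof}

\subsection{The profiles of a state}

\begin{definition}
Let $s=(i,x)$ be a state of $\PP$ and let $\ell\ge0$. Write $b^\ell i=mD+o$ with $0\le o<m$, and put $n=\lfloor(o+b^\ell-1)/m\rfloor$. The \emph{$\ell$-profile} of $s$ is
\[
\pi_\ell(s)=(o,y_0y_1\cdots y_n),\qquad\text{where } y_d=x\cdot\wrd{D+d}\ell .
\]
We call $o$ its \emph{offset} and $y_0\cdots y_n$ its \emph{word}. The profile is \emph{simple} if $n=0$, that is, if $o\le m-b^\ell$.
\end{definition}

The offset is a multiple of $g_\ell$. Note that $\pi_0(s)=s$ is simple.

\begin{example}
\label{ex:run}
Let $b=4$, $m=6$ and $X=X_{4,1,2,0}$. Then $Q=\Z/2\Z$, $F=\{0\}$, and only the digit $1$ changes the state of $\A$. With $\bar x=x+1$, the $1$-profiles are as follows.
\[
\begin{array}{c|cccccc}
i&0&1&2&3&4&5\\ \hline
\pi_1(i,x)&(0,x)&(4,x\bar x)&(2,\bar x)&(0,x)&(4,xx)&(2,x)
\end{array}
\]
\end{example}

\begin{lemma}
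\label{lem:profile}
We have $\pi_\ell(s)=\pi_\ell(s')$ if and only if $s\cdot v=s'\cdot v$ for all words $v$ of length $\ell$. In particular, $\pi_\ell(s)$ determines which words of length at least $\ell$ are accepted from $s$.
\end{lemma}

\begin{proof}
Let $\pi_\ell(s)=(o,y_0\cdots y_n)$ and $|v|=\ell$. By Lemma~\ref{lem:trans}, we have $s\cdot v=(j,y_d)$, where $o+\val_b(v)=md+j$ and $0\le j<m$. So the profile determines the map $v\mapsto s\cdot v$. Conversely, the word $0^\ell$ reveals $o$, and $d$ takes all values in $\iv0n$ as $v$ varies.
\end{proof}

\begin{lemma}
\label{lem:simple}
Suppose that $\pi_\ell(s)=(o,y)$ is simple and let $n\ge0$.
\begin{enumerate}
\item The profile $\pi_{\ell+n}(s)$ has offset $b^no\bmod m$. Its word lists the states $y\cdot\wrd dn$ for
$\lfloor b^no/m\rfloor\le d\le\lfloor(b^no+b^{\ell+n}-1)/m\rfloor$.
\item Some word of length $\ell+n$ is accepted from $s$ if and only if there exists $d$ such that $b^no\le md+r<b^no+b^{\ell+n}$ and $y\cdot\wrd dn\in F$.
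\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=(i,x)$ and $b^\ell i=mD+o$, so that $y=x\cdot\wrd D\ell$. Then $b^{\ell+n}i=mb^nD+b^no$. Since $b^no+b^{\ell+n}\le mb^n$, all the integers $d$ in the statement satisfy $0\le d<b^n$. Thus $x\cdot\wrd{b^nD+d}{\ell+n}=y\cdot\wrd dn$. The first item now follows from the definition of profiles, and the second from Lemma~\ref{lem:trans}.
\end{proof}

\section{Properties of the intermediate automaton}
\label{sec:properties}

The next two lemmas also hold for every $b$-recognizable set $X$.

\begin{lemma}
\label{lem:common}
If a word of length $\ell$ is accepted from both $(i,x)$ and $(i',x')$, then $i\equiv i'\pmod{m_\ell}$. In particular, $i\equiv i'\pmod k$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:trans} gives $b^\ell i\equiv b^\ell i'\pmod m$.
\end{proof}

\begin{lemma}
\label{lem:window}
For each $i\in\iv0{m-1}$, there is a word $u$ of length $H+2$ with the following property. For every word $w$, there is a word $v$ of length $|uw|$ such that $(i,x)\cdot v=(r,x\cdot uw)$ for all $x\in Q$.
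\end{lemma}

\begin{proof}
The interval $[b^{H+2}i,b^{H+2}(i+1))$ has length greater than $2m$. So it contains an interval $[md,md+m)$, and necessarily $d<b^{H+2}$. Let $u=\wrd d{H+2}$. For any word $w$, the integer $m\val_b(uw)+r$ lies in $[mdb^{|w|},m(d+1)b^{|w|})$, hence in $[b^{|uw|}i,b^{|uw|}(i+1))$. It is therefore equal to $b^{|uw|}i+\val_b(v)$ for some word $v$ of length $|uw|$, and Lemma~\ref{lem:trans} applies.
\end{proof}

\begin{proposition}
\label{prop:fibre}
Let $X$ be a permutation set. Every state of $\PP$ accepts a word of length at most $H+M+1$. Moreover, if $x\ne x'$, then $(i,x)$ and $(i,x')$ are distinguishable.
\end{proposition}

\begin{proof}
Let $u$ be given by Lemma~\ref{lem:window}. The state $x\cdot u$ is coaccessible, so it accepts a word $w$ of length at most $M-1$. This gives the first claim. If $x\ne x'$, then $x\cdot u\ne x'\cdot u$. As $\A$ is reduced, some word $w$ distinguishes these two states, and the corresponding word $v$ distinguishes $(i,x)$ from $(i,x')$.
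\end{proof}

\section{Minimization of $\PP$}
\label{sec:min}

In this section, $X$ is a permutation set in base $b$.

\subsection{Definition of the classes}

\begin{definition}
The \emph{depth} $\lambda(s)$ of a state $s$ of $\PP$ is the minimum of $N$ and of the length of a shortest word in $L_s$. A \emph{class} is a nonempty set of the form
\[
C_{\ell,\pi}=\{s\colon \lambda(s)=\ell \text{ and } \pi_\ell(s)=\pi\}.
\]
\end{definition}

The classes form a partition of the states of $\PP$.

\begin{example}
\label{ex:run2}
In Example~\ref{ex:run}, we have $N=1$ and there are eight distinct $1$-profiles. The final state $(r,0)$ is the only state of depth $0$. If $r=2$, it shares its $1$-profile with $(5,1)$, so there are nine classes. If $r=1$, it shares its $1$-profile with no other state, so there are eight classes. The conjecture of \cite{CCM} predicts seven states in both cases.
\end{example}

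\subsection{Which profiles occur}

For $\ell\in\iv0N$, let $O_\ell$ be the set of multiples of $g_\ell$ in $\iv0{m-b^\ell}$. It is empty if $b^\ell>m$. Every simple $\ell$-profile belongs to $O_\ell\times Q$. The following converse is the key to all our counts.

\begin{lemma}
\label{lem:occur}
Let $\ell\in\iv0N$, $o\in O_\ell$ and $y\in Q$. There is a state $s$ such that $\lambda(s)\ge\ell$ and $\pi_\ell(s)=(o,y)$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. For $\ell=0$, take $s=(o,y)$. Let $1\le\ell\le N$. Multiplication by $b$ maps the group $g_{\ell-1}\Z/m\Z$ onto the group $g_\ell\Z/m\Z$, and their orders satisfy $m_{\ell-1}>m_\ell$. So at least two multiples $o'$ of $g_{\ell-1}$ in $\iv0{m-1}$ satisfy $bo'=md+o$ for some digit $d$. Different values of $o'$ give different digits, so we may choose $o'$ with $d\ne\lfloor br/m\rfloor$. We have
\[
md\le bo'<b(o'+b^{\ell-1})=md+o+b^\ell\le m(d+1).
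\]
It follows that $o'\in O_{\ell-1}$, and that $r\notin[o',o'+b^{\ell-1})$ by the choice of $d$.

Let $y'$ be the state of $\A$ such that $y'\cdot d=y$. By induction, there is a state $s$ with $\lambda(s)\ge\ell-1$ and $\pi_{\ell-1}(s)=(o',y')$. By Lemma~\ref{lem:simple}, it accepts no word of length $\ell-1$, and $\pi_\ell(s)=(o,y)$.
\end{proof}

\begin{corollary}
\label{cor:simple}
Let $(o,y)\in O_\ell\times Q$. If $\ell<N$, then $C_{\ell,(o,y)}$ is nonempty if and only if $o\le r<o+b^\ell$ and $y\in F$. If $\ell=N$, it is always nonempty.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:occur} with the second item of Lemma~\ref{lem:simple} for $n=0$.
\end{proof}

\subsection{The classes separate exactly the distinguishable states}

\begin{proposition}
\label{prop:classes}
Two states of $\PP$ are indistinguishable if and only if they belong to the same class.
\end{proposition}

\begin{proof}
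Two states of $C_{\ell,\pi}$ accept no word of length less than $\ell$. By Lemma~\ref{lem:profile}, they accept the same words of length at least $\ell$.

Conversely, let $s=(i,x)$ and $s'=(i',x')$ be indistinguishable. They have the same depth $\ell$. If $\ell<N$, they accept a common word of length $\ell$. If $\ell=N$, they accept some common word by Proposition~\ref{prop:fibre}, and $m_\ell=k$. In both cases, Lemma~\ref{lem:common} gives $i\equiv i'\pmod{m_\ell}$, that is, $b^\ell i\equiv b^\ell i'\pmod m$. Hence, for every word $v$ of length $\ell$, the states $s\cdot v$ and $s'\cdot v$ have the same first component. They are also indistinguishable, so they are equal by Proposition~\ref{prop:fibre}. By Lemma~\ref{lem:profile}, we get $\pi_\ell(s)=\pi_\ell(s')$.
\end{proof}

\subsection{The minimal automaton of $mX+r$}

\begin{theorem}
\label{thm:minimal}
Let $X$ be a permutation set in any base $b$, let $m\ge1$ and let $0\le r<m$. The minimal automaton of $mX+r$ is obtained from $\PP$ by merging the states of each class $C_{\ell,\pi}$.
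\end{theorem}

\begin{proof}
This follows from Lemma~\ref{lem:trans} and Proposition~\ref{prop:classes}.
\end{proof}

We can now prove the formulas announced in Section~\ref{sec:method}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We count the classes. We have $N=t$ if $h=1$, and $N=t+1$ otherwise. For $\ell\le t$, we have $g_\ell=b^\ell$. So all $\ell$-profiles are simple, and exactly one $o\in O_\ell$ satisfies $o\le r<o+b^\ell$. By Corollary~\ref{cor:simple}, there are exactly $f$ classes of each depth $\ell<N$.

Suppose that $h=1$. The set $O_N$ has $k$ elements, so there are $Mk$ classes of depth $N$, and $Mk+ft$ classes in all. This agrees with the statement, since here $f'=0$ and $P_j=M$ for all $j$.

Suppose now that $h>1$. By Lemmas~\ref{lem:simple} and~\ref{lem:occur}, the $t$-profiles of the states of depth $N$ are exactly the pairs
\[
\big(b^t(k\beta+j),x\big),\qquad 0\le\beta<h,\quad 0\le j<k,\quad x\in Q,
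\]
except those for which $(\beta,j)=(\beta_r,j_r)$ and $x\in F$. Apply Lemma~\ref{lem:simple} with $n=1$, and note that $b^{t+1}/m=a/k$. The corresponding $N$-profile is
\[
\big(hb^t(aj\bmod k),\ w_j(\beta,x)\big).
\]
Its offset determines $j$, because $\gcd(a,k)=1$. Without the exceptions, we would thus obtain $\sum_jP_j$ profiles. For fixed $j$ and $\beta$, the map $x\mapsto w_j(\beta,x)$ is injective. So the $f$ excluded pairs give $f$ distinct profiles, and exactly $f'$ of these are also given by pairs that are not excluded. Hence there are $\sum_jP_j-f+f'$ classes of depth $N$, and
\[
\stc_b(mX+r)=f(t+1)+\sum_{j=0}^{k-1}P_j-f+f'.
\]
If $j\notin J$, then $I_j$ is a singleton and $P_j=M$. The formula follows.
\end{proof}

\begin{remark}
\label{rem:initial}
The initial state of $\A$ plays no role in this count. For any reduced automaton whose states are coaccessible and are permuted by each digit, Proposition~\ref{prop:fibre} holds, and the formula of Theorem~\ref{thm:main} gives the number of distinct languages $L_s$ in the associated automaton $\PP$.
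\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:root}]
Let $\B$ be the minimal automaton of $X$ in base $q$. By reading $p$ digits at a time, it becomes an automaton for $X$ in base $b$. It remains accessible, since $0$ fixes its initial state. So $\A$ is a quotient of $\B$. Each digit of $A_b$ acts surjectively on the states of $\B$, hence surjectively and bijectively on $Q$.

Write $z=pt+\sigma$ with $0\le\sigma<p$, so that $h=q^\sigma$ and $a=q^{p-\sigma}$. In $\B$, the digit $a\beta+\alpha$ acts as the base-$q$ word of length $\sigma$ and value $\beta$, followed by the base-$q$ word of length $p-\sigma$ and value $\alpha$. The first of these words acts as a permutation. So for all $x$, $\beta$ and $\beta'$, there is a state $x'$ such that
\[
x\cdot(a\beta+\alpha)=x'\cdot(a\beta'+\alpha)\qquad\text{for all }\alpha\in\iv0{a-1}.
\]
This property passes to the quotient $\A$. It shows that the set $\{w_j(\beta,x)\colon x\in Q\}$ does not depend on $\beta$. Thus $P_j=M$ for all $j$, and $f'=f$ if $\sigma>0$, while $f'=0$ if $\sigma=0$. We conclude by Theorem~\ref{thm:main}.
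\end{proof}

\section{Sets defined by counting a digit}
\label{sec:conj}

In this section, $M\ge2$ is the modulus in the definition of $X_{b,c,M,R}$. For $c\ne0$, the minimal automaton of this set has set of states $\Z/M\Z$ and the single final state $R$. The digit $c$ adds $1$, and the other digits act trivially.

The conjectured formula is correct if a nonzero digit is counted in base $q$ and the automaton reads base $q^p$. This is how $\T$ is treated in \cite{CCM}. Here $q$ need not be prime.

\begin{corollary}
\label{cor:conj}
Let $q\ge2$, $c\in\iv1{q-1}$ and $m=kq^z$ with $\gcd(k,q)=1$. For all $p\ge1$, we have $\stc_{q^p}(mX_{q,c,M,R}+r)=Mk+\lceil z/p\rceil$.
\end{corollary}

\begin{proof}
In base $q^p$, the digit $c$ still adds $1$. So the automaton on $\Z/M\Z$ remains minimal, and Corollary~\ref{cor:root} applies with $f=1$.
\end{proof}

In the conjecture as stated, the digit is counted in base $b=q^p$, and the answer is different.

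\begin{theorem}
\label{thm:conj}
Let $b=q^p$ with $q$ prime, let $m=kq^z$ with $\gcd(k,q)=1$, and let $S=\stc_b(mX_{b,c,M,R}+r)$.
\begin{enumerate}
\item If $c\ne0$ and $p$ divides $z$, then $S=Mk+z/p$.
\item If $c\ne0$ and $p$ does not divide $z$, write $c=a\beta_c+\alpha_c$ with $0\le\alpha_c<a$, and let
\[
J_c=\big\{\lfloor k\alpha/a\rfloor\colon \alpha\in\{\alpha_c,\alpha_c+1\},\ 0<\alpha<a\big\}.
\]
This set has one or two elements, and
\[
S=M\big(k+\card(J_c)\big)+\lfloor z/p\rfloor+\eta .
\]
Here $\eta=0$ if $j_r\in J_c$ and at least one of the equalities $\beta_r=\beta_c$, $h=2$ holds, and $\eta=1$ otherwise.
\item If $c=0$, then $S$ is strictly greater than the value given by the formulas above.
\end{enumerate}
Consequently, $S=Mk+\lceil z/p\rceil$ if and only if $c\neq0$ and $p$ divides $z$. In all other cases, $S$ is larger.
\end{theorem}

\begin{proof}
We have $t=\lfloor z/p\rfloor$ and $h=q^{z-pt}$. The first item is the case $h=1$ of Theorem~\ref{thm:main}.

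In the second item, $h\ge2$ and $a\ge2$, so $J_c$ is nonempty. The word $w_j(\beta,x)$ is nonconstant if and only if $\beta=\beta_c$ and $I_j$ contains $\alpha_c$ together with another element. By~\eqref{eq:I}, this means that $\beta=\beta_c$ and $j\in J_c$. In that case, we obtain $M$ distinct nonconstant words as $x$ varies. In all other cases, we obtain the $M$ constant words. Hence $P_j=2M$ for $j\in J_c$, and $P_j=M$ for $j\notin J_c$.

Let us compute $f'$. If $j_r\notin J_c$, then $w_{j_r}(\beta_r,R)$ is also obtained from any other $\beta$. If $j_r\in J_c$, it is obtained from another $\beta$ if and only if $\beta_r\ne\beta_c$ and a third value of $\beta$ exists, that is, $h\ge3$. So $f'=\eta$, and Theorem~\ref{thm:main} gives the formula.

Now let $c=0$. The automaton $\A$ consists of the states of $\Z/M\Z$, on which the digits act as before, and of a separate initial state $x_0$ that absorbs leading zeroes. By Remark~\ref{rem:initial}, the number of distinct languages accepted from the states $(i,x)$ with $x\in\Z/M\Z$ is given by the computation above. It remains to show that the initial state $s_0=(0,x_0)$ accepts a further language. Suppose that $s_0$ is indistinguishable from $s=(i,x)$ with $x\in\Z/M\Z$. By Lemma~\ref{lem:common}, $k$ divides $i$. Therefore $s\cdot0^N=(0,y)$ and $s\cdot0^{N+1}=(0,y+1)$ for some $y\in\Z/M\Z$. Since $s_0\cdot0=s_0$, both states are indistinguishable from $s_0$. This contradicts Proposition~\ref{prop:fibre}.

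Finally, the value in the second item exceeds $Mk+\lceil z/p\rceil$ by at least $M-1\ge1$.
\end{proof}

\section{A counting procedure in an arbitrary base}
\label{sec:procedure}

There may be as many as $mM$ classes, so we cannot list them. We show instead that their offsets form few arithmetic progressions.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The implied constants depend only on $b$ and $X$. We have $N\le\log_2m$. By Proposition~\ref{prop:fibre}, all depths are at most $\Lambda=H+M+1$, and $b^\Lambda\le b^{M+1}m$. The classes with a simple profile are counted directly by Corollary~\ref{cor:simple}. We now count the others.

Let $s$ be a state of depth $\ell$ such that $\pi_\ell(s)$ is not simple. There is some $j<\ell$ such that $\pi_j(s)=(o,y)$ is simple and $\pi_{j+1}(s)$ is not. By Lemma~\ref{lem:simple}, there is then $\gamma\in\iv1{b-1}$ such that
\begin{equation}
\label{eq:seed}
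\frac{\gamma m}{b}-b^j<o<\frac{\gamma m}{b}.
\end{equation}
Call a triple $(j,o,y)$ a \emph{seed} if $j<N$, $o\in O_j$, $y\in Q$ and~\eqref{eq:seed} holds for some $\gamma\in\iv1{b-1}$. By Lemma~\ref{lem:occur}, every seed comes from a state of depth at least $j$ whose $j$-profile is $(o,y)$. By Lemma~\ref{lem:simple}, the class of such a state depends only on the seed. It thus suffices to count the distinct classes with a nonsimple profile that are produced by seeds.

Fix $j$, $\gamma$ and $y$, and let $0\le n\le\Lambda-j$. By Lemma~\ref{lem:simple}, the word of the $(j+n)$-profile, and the existence of an accepted word of length $j+n$, depend on $o$ only through the four integers
\[
\Big\lfloor\frac{b^no+\delta}{m}\Big\rfloor,\qquad
\delta\in\{0,\ b^{j+n}-1,\ -r-1,\ b^{j+n}-r-1\}.
\]
These are nondecreasing functions of $o$. On the interval~\eqref{eq:seed}, each of them takes at most $b^{j+n}/m+2\le b^{M+1}+2$ values, and its jumps are found by Euclidean divisions. So we can cut this interval into $O(\log m)$ subintervals on which all these functions, for all $n$, are constant.

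On one subinterval, the depth $\ell$ and the word of the $\ell$-profile are constant. This word has bounded length and is computed by Lemma~\ref{lem:simple}. As $o$ runs through the elements of $O_j$ in the subinterval, the offset $b^{\ell-j}o-m\lfloor b^{\ell-j}o/m\rfloor$ runs through a finite arithmetic progression of difference $b^{\ell-j}g_j$. Letting $j$, $\gamma$ and $y$ vary, we obtain $O(\log^2m)$ triples, each made of a depth, a word and a progression of offsets. We discard those whose word has a single letter.

For each depth $\ell$ and each word, it remains to compute the size of the union of the corresponding progressions. Since $g_{j+1}$ divides $bg_j$, their differences $b^{\ell-j}g_j$ are totally ordered by divisibility. Cut $\iv0{m-1}$ at the ends of the progressions. On each piece, every progression is either absent or coincides with a full residue class. Any two of these residue classes are nested or disjoint. We keep the maximal ones and add up their numbers of elements in the piece. Altogether, we perform polynomially many operations on integers with $O(\log m)$ digits.
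\end{proof}

\section{Replacing permutation sets by arbitrary recognizable sets}
\label{sec:general}

We now drop the permutation hypothesis. Our first result gives the order of magnitude of the state complexity, uniformly in $m$ and $r$ and in every base.

\begin{theorem}
\label{thm:order}
Let $X$ be a $b$-recognizable set of positive upper density. Then
\[
\max\{t+1,\ b^{-M-1}m_H\}\le\stc_b(mX+r)\le M^2(t+2m_H).
\]
In particular, $\stc_b(mX+r)=\Theta(t+m_H)$, with constants depending only on $b$ and $X$.
\end{theorem}

\begin{proof}
For $\ell\le H$, the word of an $\ell$-profile has at most two letters, and its length is determined by the offset. So there are at most $M^2$ profiles for each offset. By Lemma~\ref{lem:profile}, the states that accept no word of length less than $H$ give at most $M^2m_H$ languages.

If the shortest word accepted from $s$ has length $\ell<H$, then $L_s$ is determined by $\pi_\ell(s)$. The offset is a multiple of $g_\ell$ and is congruent modulo $m$ to $r-e$ for some $e\in\iv0{b^\ell-1}$. This leaves at most $n_\ell=b^\ell/g_\ell$ offsets. We have $n_\ell=1$ for $\ell\le t$. For $\ell\ge t$, the base $b$ does not divide $m_\ell$, so $n_{\ell+1}\ge2n_\ell$. Hence $\sum_{\ell<H}n_\ell\le t+n_H\le t+m_H$, which proves the upper bound.

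For the lower bound, we claim that there is a state $x$ of $\A$ from which only coaccessible states can be reached. Otherwise, by treating the states one after the other, we could build a word leading every state to a state that is not coaccessible. The expansions of the elements of $X$ would avoid this word, and $X$ would have density zero.

By Lemma~\ref{lem:window}, every state $(i,y)$ with $y$ reachable from $x$ accepts a word of length at most $H+M+1$. By Lemma~\ref{lem:common}, the states $(i,x)$ with $0\le i<m_{H+M+1}$ are then pairwise distinguishable, and $m_{H+M+1}\ge b^{-M-1}m_H$.

Finally, let $t\ge1$. Every word of length at least $t$ accepted from a state of $\PP$ ends with $\wrd{r\bmod b^t}t$. Let $e$ be a digit other than the first letter of this suffix. The state $(0,x)\cdot e^t$ is coaccessible, but it accepts no word of length less than $t$. The path of a shortest word accepted from it visits at least $t+1$ pairwise distinguishable states.
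\end{proof}

\begin{example}
Let $b=6$ and $m=2^z$. Then $t=0$ and $m_H=2^{z-H}$. For every $6$-recognizable set $X$ of positive upper density, the state complexity of $mX+r$ is therefore $\Theta(m^{\log3/\log6})$, although $k=1$. So no formula of the shape $Mk+O(\log m)$ can hold in all bases.
\end{example}

Next, we identify the coefficient of $m$ when $m$ is coprime to $b$. Let $\kappa$ be the minimum, over all words $w$, of the number of coaccessible states in $Q\cdot w$. This is a variant of the classical minimal rank of an automaton; see for instance \cite{DPRRR}.

\begin{theorem}
\label{thm:rank}
Let $X$ be any $b$-recognizable set. There are constants $C$ and $\theta<1$ such that, for all $m$ coprime to $b$ and all $r\in\iv0{m-1}$,
\[
\kappa m\le\stc_b(mX+r)\le\kappa m+Cm^\theta .
\]
\end{theorem}

\begin{proof}
Fix $i$ and let $u$ be given by Lemma~\ref{lem:window}. Choose $\kappa$ states $x$ such that the states $x\cdot u$ are distinct and coaccessible. The corresponding states $(i,x)$ are coaccessible and pairwise distinguishable. By Lemma~\ref{lem:common}, different values of $i$ give disjoint languages. This proves the lower bound.

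Let $w$ be a word achieving the minimum $\kappa$. Every word having $w$ as a factor achieves it too, so we may assume that $n=|w|\ge1$. Let $\ell$ be the largest multiple of $n$ such that $b^\ell\le\sqrt m$. Say that $i\in\iv0{m-1}$ is \emph{good} if the following conditions hold:
\begin{enumerate}
\item $(b^\ell i\bmod m)\le m-b^\ell$;
\item no word $v$ of length less than $\ell$ satisfies $b^{|v|}i+\val_b(v)\equiv r\pmod m$;
\item $w$ is a factor of $\wrd D\ell$, where $D=\lfloor b^\ell i/m\rfloor$.
\end{enumerate}
If $i$ is good, then by Lemma~\ref{lem:profile} the language $L_{(i,x)}$ depends on $x$ only through $x\cdot\wrd D\ell$. It is empty if that state is not coaccessible. So a good $i$ contributes at most $\kappa$ nonempty languages.

As $b$ is invertible modulo $m$, each of the first two conditions fails for fewer than $b^\ell$ values of $i$. The third one fails for at most $(b^n-1)^{\ell/n}$ values of $D$, each of which comes from at most $2m/b^\ell$ values of $i$. Therefore
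\[
\stc_b(mX+r)\le\kappa m+1+M\big(2\sqrt m+2m(1-b^{-n})^{\ell/n}\big).
\]
Since $\ell>\frac12\log_bm-n$, the upper bound follows.
\end{proof}

Thus the permutation hypothesis is necessary for the leading term of Theorem~\ref{thm:main}.

\begin{corollary}
A $b$-recognizable set $X$ is a permutation set if and only if $\stc_b(mX)=m\,\stc_b(X)$ for infinitely many $m$ coprime to $b$.
\end{corollary}

\begin{proof}
We have $\kappa\le M$, with equality exactly when $X$ is a permutation set. Apply Theorem~\ref{thm:main} in one direction and Theorem~\ref{thm:rank} in the other.
\end{proof}

\section{Reading the least significant digit first}
\label{sec:lsd}

For $Y\subseteq\N$, let $\rsc_b(Y)$ be the state complexity of the reversal of $\val_b^{-1}(Y)$. Put $Y[A,e]=\{n\in\N\colon An+e\in Y\}$, so that $Y[A,e][A',e']=Y[AA',Ae'+e]$. The left quotients of the reversed language correspond bijectively to the elements of the \emph{kernel}
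\[
K_b(Y)=\{Y[b^\ell,e]\colon \ell\ge0,\ 0\le e<b^\ell\};
\]
see \cite{AS}. Hence $\rsc_b(Y)=\card(K_b(Y))$. In this section, $X$ is a permutation set in base $b$, $K=K_b(X)$ and $M'=\card(K)$.

\begin{lemma}
\label{lem:kernel}
For $0\le e<b^\ell$, the map $Y\mapsto Y[b^\ell,e]$ permutes $K$. Every $Y\in K$ meets every residue class modulo every power of $b$.
\end{lemma}

\begin{proof}
For $E\subseteq Q$, let $X_E$ be the set recognized by $\A$ with $E$ as set of final states. The map $E\mapsto X_E$ is injective, since $\A$ is accessible. We have $X_E[b^\ell,e]=X_{E'}$, where $E'$ is the preimage of $E$ under the permutation induced by $\wrd e\ell$. This proves the first claim. It also shows that each element of $K$ is a set $X_E$ with $\card(E)=f\ge1$. So $Y[b^\ell,e]$ is never empty.
\end{proof}

\begin{theorem}
\label{thm:lsd}
Suppose that $h$ divides $b$, and let $P_j'=\card\{Y[a,\alpha]\colon Y\in K,\ \alpha\in I_j\}$. Then
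\[
\rsc_b(mX+r)=M'k+N+\min\{N,1\}+\sum_{j\in J}(P'_j-M'),
\]
where $N=t$ if $h=1$, and $N=t+1$ otherwise.
\end{theorem}

\begin{proof}
For $\ell\le t$, let $Z_\ell=(m/b^\ell)X+\lfloor r/b^\ell\rfloor$. If $\ell<t$, then $Z_\ell[b,e]$ is equal to $Z_{\ell+1}$ for one digit $e$, and is empty for the others. So the kernel of $mX+r$ consists of $Z_0,\ldots,Z_t$, of the empty set if $t\ge1$, and of the sets $Z_t[b^{n+1},e]$ with $n\ge0$.

Let us determine the latter sets. Write $Z_t=khX+hr_1+r_0$ with $0\le r_1<k$ and $0\le r_0<h$, and put $A=ab^n$. The set $Z_t[b^{n+1},e]$ is empty unless $e=he'+r_0$ with $0\le e'<A$, and in that case it is equal to $(kX+r_1)[A,e']$. Since $\gcd(k,A)=1$, the equation
\[
k\xi+r_1=Aj+e'
\]
defines a bijection between the integers $e'$ and $\xi$ of $\iv0{A-1}$, and here $0\le j<k$. The solutions in $\N$ of $A\nu+e'=k\mu+r_1$ are $\mu=A\mu'+\xi$ and $\nu=k\mu'+j$ with $\mu'\in\N$. Hence $(kX+r_1)[A,e']=kX[A,\xi]+j$. Writing $\xi=\alpha b^n+\xi'$ with $0\le\alpha<a$ and $0\le\xi'<b^n$, we get
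\[
X[A,\xi]=Y[a,\alpha]\quad\text{and}\quad j=\Big\lfloor\frac{k\alpha+\rho}a\Big\rfloor,
\qquad\text{where } Y=X[b^n,\xi'] \text{ and } \rho=\Big\lfloor\frac{k\xi'+r_1}{b^n}\Big\rfloor .
\]

Every pair $(Y,\rho)\in K\times\iv0{k-1}$ arises from some $n$ and $\xi'$. Indeed, choose $n_1$ and $d$ such that $[kd,kd+k)\subseteq[\rho b^{n_1},(\rho+1)b^{n_1})$. By Lemma~\ref{lem:kernel}, we can write $Y=X[b^{n_2},d'][b^{n_1},d]$ with $0\le d'<b^{n_2}$. Then $n=n_1+n_2$ and $\xi'=b^{n_2}d+d'$ are suitable.

Now $\alpha\in I_j$ exactly when $j=\lfloor(k\alpha+\rho)/a\rfloor$ for some $\rho\in\iv0{k-1}$. So the sets obtained with $e\equiv r_0\pmod h$ are exactly
\begin{equation}
\label{eq:kernel}
kY[a,\alpha]+j,\qquad 0\le j<k,\quad \alpha\in I_j,\quad Y\in K.
\end{equation}
By Lemma~\ref{lem:kernel}, each of them meets every residue class modulo $b$. In particular they are nonempty, so they determine $j$, and their number is $\sum_jP'_j$. The map $Y\mapsto Y[a,\alpha]$ is injective on $K$ because $Y[a,\alpha][h,0]=Y[b,\alpha]$. Thus $P'_j=M'$ for $j\notin J$.

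The sets $Z_\ell$ with $\ell<N$ are pairwise distinct, as the gaps between their two smallest elements differ. None of them is of the form~\eqref{eq:kernel}, since each lies in a single residue class modulo a divisor of $b$ greater than $1$. If $h=1$, then $Z_t=kX+r_1$ is of the form~\eqref{eq:kernel} by Lemma~\ref{lem:kernel}. Finally, the empty set belongs to the kernel if and only if $N\ge1$. Adding up gives the formula.
\end{proof}

\begin{corollary}
Under the hypotheses of Corollary~\ref{cor:root},
\[
\rsc_b(mX+r)=M'k+\Big\lceil\frac zp\Big\rceil+\min\{z,1\}.
\]
In particular, for $m=k2^z$ with $k$ odd, $\rsc_{2^p}(m\T+r)$ is equal to $2k$ if $z=0$, and to $2k+\lceil z/p\rceil+1$ if $z\ge1$.
\end{corollary}

\begin{proof}
Here $N=\lceil z/p\rceil$, and $a$ and $h$ are powers of $q$. The sets $Y[a,\alpha]$ belong to $K_q(X)$. By Lemma~\ref{lem:kernel} in base $q$, the map $W\mapsto W[h,0]$ is injective on them, and it sends them into $K$. So $P'_j\le M'$. The reverse inequality holds because $Y\mapsto Y[a,\alpha]$ is injective on $K$. The kernel of $\T$ consists of $\T$ and its complement, so $M'=2$ in that case.
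\end{proof}

\section{Conclusion and perspectives}
\label{sec:conclusion}

For permutation sets, the state complexity of $mX+r$ with $0\le r<m$ is now known exactly in every prime power base, in both reading directions. Some questions are left open. When $h$ does not divide $b$, we have a description of the minimal automaton and a fast way to count its states, but no closed formula, and we have not treated the reverse direction. For the sets $X_{b,0,M,R}$, we have shown that the conjectured value is always too small, but we have not computed the exact excess.

Finally, the hypothesis $r<m$ is used throughout. Larger translations seem to behave quite differently. Indeed, it is shown in \cite{MRS} that shifting the Thue-Morse word by $c$ positions requires more than $c^{0.694}$ states for infinitely many $c$.

\end{document}
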